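\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{\bf On generic uniqueness and the stability of\\ Gaussian solitary waves in the log--KdV equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carles and Pelinovsky constructed global weak solutions of the logarithmic Korteweg--de Vries (log--KdV) equation in the energy space. They obtained uniqueness only for solutions without zeros, and orbital stability of the Gaussian solitary waves only conditionally. We prove that all weak solutions conserve the $L^2$ norm, and that uniqueness and continuous dependence hold on a dense $G_\delta$ subset of the energy space which contains the Gaussian waves.

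We also prove that the Gaussian waves are orbitally and asymptotically stable along every solution that obeys the energy inequality, whether or not it is unique. If the perturbation decays exponentially on the right, the energy inequality is not needed and the convergence is exponential in time.
\end{abstract}

\section{Introduction}

The log--KdV equation
\begin{equation}\label{eq}
v_t+v_{xxx}+f(v)_x=0,\qquad f(v):=v\log|v|,
\end{equation}
describes long waves in granular chains with weakly anharmonic Hertzian contacts \cite{Chat,JP}. It is invariant under $(x,t)\mapsto(-x,-t)$ and under $v\mapsto e^cv(x-ct-a,t)$. The second symmetry generates the solitary waves
\begin{equation}\label{orbit}
e^cv_G(x-ct-a),\qquad v_G(x):=e^{\frac12-\frac{x^2}{4}},\qquad a,c\in\R.
\end{equation}
With $W(v):=\frac12v^2\log|v|-\frac14v^2$, the energy and the energy space are
\[
E(v):=\int_\R\Big[\frac12v_x^2-W(v)\Big]dx,\qquad X:=\{v\in H^1(\R):\ W(v)\in L^1(\R)\}.
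\]
We give $X$ the metric $\|u-v\|_{H^1}+\|W(u)-W(v)\|_{L^1}$. Then $X$ is complete, $E$ is continuous, and truncation and mollification show that $C_0^\infty(\R)$ is dense.

A \emph{weak solution} on a time interval $I$ is a function $v\in L^\infty_{\rm loc}(I,H^1(\R))$ satisfying (\ref{eq}) in the sense of distributions. We always use the representative that is weakly continuous in $t$, and write $v_0=v(0)$. A weak solution on $\R$ is \emph{admissible} if $v(t)\in X$ and $E(v(t))\le E(v_0)$ for all $t$. We rely on the following existence result.

\begin{theo}[Carles and Pelinovsky \cite{CP}]\label{T0}
Every $v_0\in X$ is the initial datum of an admissible solution.
\end{theo}

In \cite{CP}, uniqueness, continuous dependence and the conservation laws are obtained under the hypothesis $\partial_x\log|v|\in L^\infty$. This hypothesis fails for $v_G$. It also forbids changes of sign, so it concerns a nowhere dense set of data in $X$. Conservation of the $L^2$ norm was left open in general, and the orbital stability of $v_G$ was made conditional on uniqueness and continuous dependence.

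Later, Pelinovsky \cite{P17} proved dissipative estimates for the linearized equation in a space with Gaussian weight, and recorded nonlinear orbital stability as an open problem. The periodic theory of \cite{NPC} keeps the hypothesis on $\partial_x\log|v|$. The local theory of \cite{LMP} for low powers also requires data without zeros. We know of no earlier uniqueness theorem for (\ref{eq}) with data that change sign. Our main result on the Cauchy problem is the following.

\begin{theo}\label{T1}
\begin{enumerate}
\item[(i)] Every weak solution conserves the $L^2$ norm and belongs to $C(I,H^s(\R))$ for all $s<1$.
\item[(ii)] Let $\mathcal G$ be the set of $v_0\in X$ such that any two weak solutions with datum $v_0$ coincide on their common interval of existence. Then $\mathcal G$ is a dense $G_\delta$ subset of $X$, and it contains the profiles of all the waves (\ref{orbit}).
\item[(iii)] Let $v_0\in\mathcal G$, and let $v$ be its global solution. If $v^n$ are admissible solutions and $v^n(0)\to v_0$ in $X$, then $v^n\to v$ in $C([-T,T],H^s(\R))$ for all $T>0$ and $s<1$.
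\end{enumerate}
\end{theo}

The next theorem removes the condition from the stability result of \cite{CP} and strengthens its conclusion.

\begin{theo}\label{T2}
There exist $\delta_0,C>0$ with the following property. Let $v_0\in X$ satisfy
\[
\delta:=\|v_0-v_G\|_{H^1}+|E(v_0)-E(v_G)|^{1/2}\le\delta_0,
\]
and let $v$ be any admissible solution with this datum. Then there is $a\in C^1(\R)$ such that
\begin{equation}\label{orbital}
\|v(\cdot+a(t),t)-v_G\|_{H^1}\le C\delta,\qquad t\in\R.
\end{equation}
Moreover, there is $c_+$ with $|c_+|\le C\delta$ such that, as $t\to+\infty$,
\begin{equation}\label{asymptotic}
\dot a(t)\to c_+,\qquad \|v(t)-e^{c_+}v_G(\cdot-a(t))\|_{L^2(x>-t)}\to0.
\end{equation}
\end{theo}

For localized perturbations no assumption on the energy is required. The following theorem covers the data $(1+h_0)v_G$ with $h_0$ small in $L^\infty$, whose study was proposed at the end of \cite{CP}.

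\begin{theo}\label{T3}
There exist $\delta_1,C>0$ with the following property. Let $v$ be any weak solution on $[0,\infty)$ such that $\delta:=\|(1+e^{x/2})(v_0-v_G)\|_{L^2}\le\delta_1$. Then there are $a_+,c_+$ with $|a_+|+|c_+|\le C\delta$ such that $u_+(x,t):=v(x+c_+t+a_+,t)-e^{c_+}v_G(x)$ satisfies
\[
\|u_+(t)\|_{L^2}\le C\delta^{1/2},\qquad\|e^{x/2}u_+(t)\|_{L^2}\le C\delta e^{-t/8},\qquad t\ge0.
\]
\end{theo}

\begin{rem}
The linearization at $v_G$ has purely discrete imaginary spectrum in $L^2(\R)$, and this was read in \cite{CP} as ruling out asymptotic stability. There is no contradiction: the eigenfunctions for nonzero eigenvalues decay only algebraically, so they do not belong to the weighted space of Theorem \ref{T3}.
\end{rem}

\begin{rem}
These results fall short of well-posedness on all of $X$. We prove neither uniqueness for every datum nor conservation of energy. See Section \ref{discussion}.
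\end{rem}

Deducing generic uniqueness from Baire's theorem goes back to Orlicz \cite{Orl}; see \cite{Gal} for the two-dimensional Euler equations. There, smooth data supply a dense set on which uniqueness is known. No such set is available for (\ref{eq}), and finding a substitute is our main task. We add to the datum a small, rapidly oscillating wave which forces the set where the solution nearly vanishes to have small measure. This is related in spirit to dither in control theory \cite{ZS} and to regularization by irregular paths \cite{CG}.

We also use Kato's weighted identity and smoothing effect \cite{Kato}, and a relative entropy computation in the style of \cite{Daf}. Orbital stability follows the Lyapunov method of \cite{Wei}; for the log--NLS equation it is due to Cazenave \cite{Caz}. Exponential weights for asymptotic stability come from Pego and Weinstein \cite{PW}. The passage from Theorem \ref{T3} to (\ref{asymptotic}) follows the monotonicity and compactness method of Martel and Merle \cite{MM}.

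Section 2 contains general facts on weak solutions and the proof of Theorem \ref{T1}(i). Generic uniqueness is proved in Section 3, and the stability theorems in Section 4. Throughout, $\|\cdot\|$ is the norm of $L^2(\R)$.

\section{Weak solutions of the log--KdV equation}

\subsection{Elementary bounds and compactness}

Write $f(u)-f(v)=\mu(u,v)(u-v)$. We have $\mu(\lambda u,\lambda v)=\mu(u,v)+\log|\lambda|$, and $|f(s)|\le1-s$ on $[-1,1]$. Hence, for $u\ne v$,
\begin{equation}\label{mu}
\big|\mu(u,v)-\log\max(|u|,|v|)\big|\le1.
\end{equation}
In particular, $|f(u)-f(v)|\le C|u-v|^{1/2}$ on bounded sets. We also set
\begin{equation}\label{n}
n(s):=f(1+s)-s=\tfrac12s^2+O(s^3),\qquad|n(s)|\le C\min(s^2,|s|^{3/2}),\quad s\in\R.
\end{equation}

If $v$ is a weak solution bounded in $H^1$, then $v_t$ is bounded in $H^{-2}_{\rm loc}$. By interpolation and the Arzel\`a--Ascoli theorem, we get the following \emph{compactness property}. A sequence of weak solutions bounded in $L^\infty(I,H^1)$ has a subsequence that converges to a weak solution, locally uniformly in $(x,t)$ and weakly in $H^1$ for each $t$.

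\subsection{A weighted identity}

Let $w\in L^\infty_tH^1_{\rm loc}$ solve $w_t+w_{xxx}+g_x=F$ with $g,F\in L^\infty_tL^2_{\rm loc}$. Let $\phi$ be smooth and compactly supported in $x$, and $C^1$ in $t$. Mollifying in $x$ and passing to the limit gives
\begin{equation}\label{kato}
\frac d{dt}\int\phi w^2=\int(\phi_t+\phi_{xxx})w^2-3\int\phi_xw_x^2+2\int g(\phi w)_x+2\int\phi wF.
\end{equation}
We use this with $g=f(V+w)-f(V)$, where $V$ is either zero or a positive $C^1$ function. For $V>0$, the function
\[
G:=W(V+w)-W(V)-f(V)w
\]
satisfies $G_x=gw_x+VV_x\,n(w/V)$. Therefore
\begin{equation}\label{rel}
2\int g(\phi w)_x=\int\phi_x\Lambda(V,w)w^2-2\int\phi VV_x\,n(w/V),
\end{equation}
where
\begin{equation}\label{Lambda}
\Lambda(V,w):=\frac{2(wg-G)}{w^2}=1+\int_0^12\tau\log|V+\tau w|\,d\tau\le1+\log(V+|w|).
\end{equation}
For $V=0$, the last term of (\ref{rel}) is absent and $\Lambda=\log|w|+\frac12$.

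We need the weight $\phi\equiv1$ and translates of $\sigma_k(x):=(1+e^{-kx})^{-1}$, for which
\[
0<\sigma_k'\le k\min(\sigma_k,e^{-k|x|}),\qquad|\sigma_k'''|\le k^2\sigma_k'.
\]
To admit them, multiply $\phi$ by a cutoff at scale $\rho$. If $w\in L^\infty_tH^1$ and $V$ is bounded, then $|\Lambda|w^2\le C|w|^{3/2}$. The terms containing derivatives of the cutoff are thus at most
\[
\frac C\rho\int_{|x|\le2\rho}\big(w_x^2+w^2+|w|^{3/2}\big)dx=O(\rho^{-3/4}),
\]
and they vanish as $\rho\to\infty$. The last integral in (\ref{rel}) converges absolutely in our applications, by (\ref{n}). Finally, the weights
\[
\phi_{k,A}(x):=e^{kA}\sigma_k(x-A)
\]
and their first derivatives increase to $e^{kx}$ and $ke^{kx}$ as $A\to\infty$.

\subsection{Conservation of the $L^2$ norm}

Taking $V=0$ and $w=v$, we find that every weak solution satisfies
\begin{equation}\label{mass}
\frac d{dt}\int\phi v^2=\int(\phi_t+\phi_{xxx})v^2-3\int\phi_xv_x^2+\int\phi_x\Big(\log|v|+\frac12\Big)v^2
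\end{equation}
for the weights above. The choice $\phi\equiv1$ shows that $\|v(t)\|$ is constant. Together with weak continuity, this gives $v\in C(I,L^2)$. Interpolation completes the proof of Theorem \ref{T1}(i).

Since $W(s)\le|s|^3$, it follows that an admissible solution obeys
\begin{equation}\label{H1}
\|v(t)\|_{H^1}^2\le2E(v_0)+\|v_0\|^2+2\|v_0\|^2\|v(t)\|_{H^1}.
\end{equation}
So it is bounded in $H^1$ in terms of $E(v_0)$ and $\|v_0\|$ alone.

\section{Uniqueness for generic initial data}

Let $\mathcal S_{K,T}(v_0)$ be the set of weak solutions on $[0,T]$ with datum $v_0$ and $\sup_t\|v(t)\|_{H^1}\le K$. The core of the proof is an approximate uniqueness statement.

\begin{prop}\label{P}
For every $\psi\in C_0^\infty(\R)$ and $K,T>0$, there are data $v_{0,N}\to\psi$ in $X$ such that, for all large $N$ and all $u,v\in\mathcal S_{K,T}(v_{0,N})$,
\[
\sup_{0\le t\le T}\|e^{x/2}(u(t)-v(t))\|^2\le\exp\big(-\tfrac12\log^3N\big).
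\]
\end{prop}

The datum will contain an oscillation of frequency $N$, amplitude $N^{-21/10}$ and length $N^2$. It is small in $X$, yet long enough to be present near the origin throughout $[0,T]$. At the scale $1/N$, the rest of the solution is a quadratic polynomial up to an error of about $N^{-7/3}$, so it cannot cancel the oscillation. Consequently $\log|v|=O(\log N)$ outside a very small set, and Gronwall's inequality applies.

In Sections 3.1--3.5, $N$ is large and constants depend only on $\psi,K,T$. We write $A\lesssim B$ if $A\le C(\log N)^CB$, and we set
\[
\alpha:=N^{-21/20},\qquad R:=\log^3N,\qquad I_j:=[-R^j,R^j].
\]

\subsection{An oscillating exact solution}

Put $b(t):=(N^2-t)^{-1}$ and $\kappa(t):=N^3b(t)$, so that $\dot b=b^2$ and $\dot\kappa=b\kappa$. Define $\gamma$ and $\vartheta$ by
\[
\dot\gamma=b^3+b(\gamma+1),\quad\gamma(0)=\log\alpha,\qquad\dot\vartheta=-\kappa(3b^2+\gamma+1),\quad\vartheta(0)=0.
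\]
On $[0,T]$ we have $|\gamma-\log\alpha|\le1$, $N\le\kappa\le2N$ and $1\le b\kappa^2\le\frac43$. We seek a solution of (\ref{eq}) in the form
\[
V=B\,(1+h(\theta,t)),\qquad B:=e^{\gamma(t)-b(t)x},\qquad\theta:=\kappa(t)x+\vartheta(t),
\]
with $h$ $2\pi$-periodic in $\theta$. Let $D:=\kappa\partial_\theta-b$. Then $\partial_x^kV=BD^k(1+h)$ and
\[
f(V)=(\gamma-bx)V+B\,(h+n(h)).
\]
After substitution in (\ref{eq}), the terms proportional to $x$ cancel because $\dot b=b^2$ and $\dot\kappa=b\kappa$. By the choice of $\gamma$ and $\vartheta$, what remains is
\begin{equation}\label{h}
h_t+\kappa^3h_{\theta\theta\theta}-3b\kappa^2h_{\theta\theta}-bh=-Dn(h).
\end{equation}
We solve this with $h(\theta,0)=\alpha\cos\theta$.

The linear propagator $U(t,s)$ of (\ref{h}) multiplies the $k$th Fourier mode by a number of modulus $\exp\int_s^t(b-3b\kappa^2k^2)$. Hence $U(t,s)D$ has norm at most $CN(t-s)^{-1/2}$ on $H^5(\mathbb T)$. The function $n$ is analytic near $0$ and vanishes there to second order. So the Duhamel map is a contraction on a ball of radius $C\alpha$ in $C([0,T],H^5(\mathbb T))$, with Lipschitz constant $O(N\alpha)=o(1)$. Its fixed point satisfies
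\[
h=\alpha\rho(t)\cos(\theta+\omega(t))+O(N\alpha^2)\quad\text{in }C^4(\mathbb T),\qquad e^{-4T}\le\rho(t)\le1,
\]
for a real function $\omega$. Thus $V$ is a classical solution of (\ref{eq}). Uniformly on $\R\times[0,T]$,
\begin{equation}\label{V}
\tfrac12B\le V\le2B,\qquad\partial_x^kV=\alpha\rho\kappa^kB\Big[\cos\Big(\theta+\omega+\frac{k\pi}2\Big)+o(1)\Big],\quad1\le k\le4.
\end{equation}
In particular, $|V_x|\le V$ everywhere, and $V$ and $f(V)$ have $H^2(I_3)$ norms $\lesssim1$.

Fix a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define
\[
v_{0,N}(x):=\psi(x)+\chi(x+N)V(x,0).
\]
The second term is $O(\alpha)$ in $L^\infty$ and $O(N\alpha)$ in $H^1$. Its composition with $W$ is $O(N^2\alpha^2\log N)$ in $L^1$. Hence $v_{0,N}\to\psi$ in $X$.

\subsection{Decay on the right}

Let $v\in\mathcal S_{K,T}(v_{0,N})$ and $r:=v-V$. We apply (\ref{kato}) and (\ref{rel}) to $r$ with $\phi=\phi_{2,A}$. On the left, $V$ grows only like $e^{b|x|}$, which this weight absorbs. By (\ref{n}) and $|V_x|\le V$, we have $|VV_x\,n(r/V)|\le Cr^2$. By (\ref{Lambda}), we have $\Lambda\le C$ for $x\ge0$ and $\phi_x\Lambda r^2\le Ce^x$ for $x\le0$. Therefore
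\[
\frac d{dt}\int\phi r^2\le C\int\phi r^2+C.
\]
The function $r(0)$ vanishes to the right of ${\rm supp}\,\psi$, and $\|e^xr(0)\|\le C$. We apply Gronwall's inequality and let $A\to\infty$. Since $r_x$ is bounded in $L^2(0,\infty)$, we obtain
\begin{equation}\label{right}
\|e^xr(t)\|\le C,\qquad|r(x,t)|\le Ce^{-x/2}\quad\text{for }x\ge0.
\end{equation}

\subsection{Local regularity}

For $0<\beta\le1$, consider the linear equation
\begin{equation}\label{lin}
z_t+(\partial_x-\beta)^3z=-(\partial_x-\beta)H.
\end{equation}
For $z(0)\in L^2$ and $H\in L^2_tL^2$, the Fourier transform shows that it has a unique solution in $L^\infty_tL^2$, and that
\begin{equation}\label{linid}
\frac12\frac d{dt}\|z\|^2+3\beta\|z_x\|^2=\beta^3\|z\|^2+\int H(z_x+\beta z).
\end{equation}
Applying this to derivatives of $z$, we get for $m=0,1,2$
\begin{equation}\label{smooth}
\|z\|_{L^\infty_tH^m}+\|z\|_{L^2_tH^{m+1}}\le C\beta^{-1}\big(\|z(0)\|_{H^m}+\|H\|_{L^2_tH^m}\big).
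\end{equation}

\begin{lem}\label{L1}
Let $j\in\{1,2\}$, and suppose that $f(v)=p_0+p_1+p_2$ on $I_{j+1}\times(0,T)$. Then $r=r_0+r_1+r_2$ on $I_j\times(0,T)$, with
\[
\|r_m\|_{L^\infty_tH^m(I_j)}+\|r_m\|_{L^2_tH^{m+1}(I_j)}\lesssim\|p_m\|_{L^2_tH^m(I_{j+1})}+e_m,
\]
where $e_0=N^{-10}$, $e_1=0$ and $e_2=1$.
\end{lem}

\begin{proof}
Take $\beta=R^{-j}$. Then $z=e^{\beta x}r\in L^\infty_tL^2$ solves (\ref{lin}) with $H=e^{\beta x}(f(v)-f(V))$, and $\|z(0)\|_{H^2}\le C$. Let $\eta$ be a cutoff supported in $[-R^{j+1},R^j+1]$ and equal to $1$ on $[-R^{j+1}+1,R^j]$, with uniformly bounded derivatives. Then $\eta e^{\beta x}$ is bounded in $C^2$.

We have $|H|\le Ce^{\beta x/2}$ for $x\le0$. For $x\ge0$, (\ref{right}) gives $|H|\le Ce^{\beta x}|r|^{1/2}\le Ce^{-x/8}$. Hence $\|(1-\eta)H\|\le N^{-10}$. Split $z=z_0+z_1+z_2$, where the $z_m$ solve (\ref{lin}) with data $0$, $0$, $z(0)$ and with sources
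\[
\eta e^{\beta x}p_0+(1-\eta)H,\qquad\eta e^{\beta x}p_1,\qquad\eta e^{\beta x}(p_2-f(V)).
\]
The lemma follows from (\ref{smooth}) with $r_m=e^{-\beta x}z_m$.
\end{proof}

We apply the lemma twice, using $f_\eps(s):=\frac12s\log(s^2+\eps^2)$. For $N^{-10}\le\eps\le1$,
\[
|f-f_\eps|\le\eps,\qquad|f_\eps''|\le C/\eps,\qquad|f_\eps'(s)|\le C\log N\quad\text{for }|s|\le N.
\]
Put $\eps_0:=N^{-10}$ and $\eps_1:=N^{-2/3}$.

First take $j=2$, $p_0=(f-f_{\eps_0})(v)$, $p_1=f_{\eps_0}(v)$ and $p_2=0$. The function $\tilde v:=V+r_1+r_2$ then satisfies
\begin{equation}\label{tilde}
\|\tilde v\|_{L^\infty_tH^1(I_2)}+\|\tilde v\|_{L^2_tH^2(I_2)}\lesssim1,\qquad\|v-\tilde v\|_{L^2_tL^2(I_2)}\lesssim N^{-10}.
\end{equation}

Next take $j=1$ and
\[
p_0=f(v)-f_{\eps_0}(\tilde v),\qquad p_1=(f_{\eps_0}-f_{\eps_1})(\tilde v),\qquad p_2=f_{\eps_1}(\tilde v).
\]
All norms in this paragraph are over $I_2$. By (\ref{tilde}), $\|p_0\|_{L^2_tL^2}\lesssim N^{-10}$. Since $\|\tilde v_x\|_{L^4}^2\le\|\tilde v_x\|_{L^2}\|\tilde v_x\|_{L^\infty}\lesssim\|\tilde v\|_{H^2}$, we have $\|p_2\|_{L^2_tH^2}\lesssim\eps_1^{-1}$. For $p_1$, note that $|p_1|\le2\eps_1$ and that $q:=f'_{\eps_0}-f'_{\eps_1}$ obeys
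\[
|q(s)|\le\frac12\log\Big(1+\frac{\eps_1^2}{s^2}\Big)+\frac{\eps_1^2}{s^2+\eps_1^2}.
\]
So $Q(s):=\int_0^sq^2$ is bounded by $C\eps_1$. An integration by parts gives
\[
\int_{I_2}(\partial_xp_1)^2dx=\int_{I_2}Q(\tilde v)_x\,\tilde v_x\,dx\le C\eps_1\big(\|\tilde v_x\|_{L^\infty}+\|\tilde v_{xx}\|_{L^1}\big)\lesssim\eps_1\|\tilde v\|_{H^2}.
\]
Thus $\|p_1\|_{L^2_tH^1}\lesssim\eps_1^{1/2}$.

Lemma \ref{L1} now provides a new decomposition $r=r_0+r_1+r_2$ on $I_1\times(0,T)$, with
\begin{equation}\label{split}
\|r_0\|_{L^2_tL^2}\lesssim N^{-10},\qquad\|r_1\|_{L^2_tH^2}\lesssim N^{-1/3},\qquad\|r_2\|_{L^2_tH^3}\lesssim N^{2/3}.
\end{equation}

\subsection{The set where the solution is small}

Let $Z(t):=\{x\in I_1:\ |v(x,t)|<N^{-3}\}$. We claim that
\begin{equation}\label{Z}
\int_0^T|Z(t)|\,dt\lesssim N^{-1/40}.
\end{equation}
We use the classical sublevel set estimate \cite{CCW}: if $\Phi\in C^k(J)$ and $|\Phi^{(k)}|\ge\lambda$ on an interval $J$, then $|\{x\in J:|\Phi|\le\tau\}|\le C_k(\tau/\lambda)^{1/k}$.

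Divide $I_1$ into intervals $J$ with lengths between $1/(8N)$ and $1/(4N)$. On each $J$, let $P(\cdot,t)$ be the sum of the Taylor polynomials of $r_1$ and $r_2$ at the left endpoint, of degrees one and two respectively. By (\ref{split}),
\[
\|r-P\|_{L^2(I_1\times(0,T))}\lesssim N^{-10}+N^{-2}N^{-1/3}+N^{-3}N^{2/3}\lesssim N^{-7/3}.
\]
By Chebyshev's inequality, the set where $|r-P|>N^{-11/5}$ has space-time measure $\lesssim N^{-4/15}$. At all other points of $Z(t)$ we have $|V+P|\le2N^{-11/5}$.

On each $J$ the phase $\theta$ varies by at most $\frac12<\frac\pi6$. So one of $|\sin(\theta+\omega)|$ and $|\cos(\theta+\omega)|$ is at least $\frac12$ throughout $J$. By (\ref{V}), for $k=3$ or $k=4$,
\[
|\partial_x^k(V+P)|=|\partial_x^kV|\ge C^{-1}\alpha^2N^k\quad\text{on }J.
\]
Since $N^{-11/5}/\alpha^2=N^{-1/10}$, the set $\{x\in J:|V+P|\le2N^{-11/5}\}$ has measure at most $CN^{-1-1/40}$. Summing over the $O(RN)$ intervals proves (\ref{Z}).

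\subsection{Comparison of two solutions}

Let $u,v\in\mathcal S_{K,T}(v_{0,N})$, $w:=u-v$ and $z:=e^{x/2}w$. Write $\mu(u,v)=-b\,x_++\nu$, where $x_+=\max(x,0)$. By (\ref{right}), both $u$ and $v$ lie between $V/2$ and $2V$ for $x\ge R$. So (\ref{mu}) and (\ref{V}) give $|\nu|\le C\log N$ there. Moreover $\|e^xw\|\le C$. Hence $x_+z$ and $\nu z$ belong to $L^\infty_tL^2$, and $z$ solves (\ref{lin}) with $\beta=\frac12$ and $H=\mu z$.

Integration by parts gives $-b\int x_+z(z_x+\frac12z)\le\frac b2\|z\|^2$. Therefore (\ref{linid}) yields
\begin{equation}\label{diff}
\frac d{dt}\|z\|^2+2\|z_x\|^2\le C\|z\|^2+C\int\nu^2z^2.
\end{equation}
We estimate the last term on four sets which cover $\R$, using (\ref{mu}).
\begin{itemize}
\item If $x>R$ or $x\in I_1\setminus Z(t)$, then $|\nu|\le C\log N$. The contribution is at most $C(\log N)^2\|z\|^2$.
\item If $x<-R$, then $\nu^2z^2=e^x(f(u)-f(v))^2\le Ce^x$. The contribution is at most $Ce^{-R}$.
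\item If $x\in Z(t)$ and $|w|\le e^{-4R}$, then $\nu^2z^2\le Ce^x|w|$. The contribution is at most $Ce^{-3R}$.
\item If $x\in Z(t)$ and $|w|>e^{-4R}$, then $|\nu|\le CR$. The contribution is at most
\[
CR^2|Z(t)|\,\|z\|_{L^\infty}^2\le\|z_x\|^2+CR^4|Z(t)|^2\|z\|^2.
\]
\end{itemize}
By (\ref{Z}) and $|Z(t)|\le2R$, we have $\int_0^TR^4|Z(t)|^2dt\to0$ as $N\to\infty$. Since $z(0)=0$, Gronwall's inequality gives
\[
\|z(t)\|^2\le C\exp\big(C\log^2N-\log^3N\big),\qquad0\le t\le T.
\]
This proves Proposition \ref{P}.

\subsection{Passage to a residual set}

For $K\in\mathbb N$ and rational $T>0$, define
\[
\Delta_{K,T}(v_0):=\sup\big\{\|e^{-|x|}(u(t)-v(t))\|:\ u,v\in\mathcal S_{K,T}(v_0),\ 0\le t\le T\big\},
\]
with value $0$ if $\mathcal S_{K,T}(v_0)$ is empty. By the compactness property, $\Delta_{K,T}$ is upper semicontinuous on $X$. So each set $\{\Delta_{K,T}<1/m\}$ with $m\in\mathbb N$ is open. It is dense by Proposition \ref{P}.

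The intersection of these countably many sets is exactly the set of data with forward uniqueness. By Baire's theorem it is a dense $G_\delta$. Its image under $x\mapsto-x$ is the set of data with backward uniqueness, and $\mathcal G$ is the intersection of the two. That $\mathcal G$ contains the Gaussian profiles is shown at the end of Section \ref{weighted}. This gives Theorem \ref{T1}(ii).

In the setting of Theorem \ref{T1}(iii), the $v^n$ are bounded in $L^\infty(\R,H^1)$ by (\ref{H1}). By compactness and uniqueness, $v^n\to v$ locally uniformly. If $t_n\to t$, then $v^n(t_n)\rightharpoonup v(t)$ in $L^2$, and the norms converge by part (i). Hence $v^n\to v$ in $C([-T,T],L^2)$, and interpolation completes the proof.

\section{Stability of Gaussian solitary waves}

\subsection{Two preliminary bounds}

The lowest eigenvalues of $-\partial_x^2+x^2/4$ are $\frac12,\frac32,\frac52$, and the first two eigenfunctions are $v_G$ and $v_G'$. This spectral gap survives a truncation of the potential: there is $M>0$ such that
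\begin{equation}\label{gap}
\int\Big[z_x^2+\min\Big(\frac{x^2}4,M\Big)z^2\Big]\ge\Big(\frac52-\frac1{16}\Big)\|z\|^2\quad\text{for }z\in H^1,\ z\perp v_G,v_G'.
\end{equation}
Indeed, normalized counterexamples with $M\to\infty$ would be bounded in $H^1$ and tight in $L^2$. A subsequence would converge in $L^2$, and its limit would violate the bound $\frac52$ for the full potential. We fix this $M$.

For $x,u\in\R$, put $s:=u/v_G(x)$ and
\[
\Gamma(x,u):=\Lambda(v_G(x),u)+x\,\frac{n(s)}{s^2}.
\]
This function is continuous, and $\Gamma(x,0)=\frac74-\frac14(x-1)^2$. We claim that
\begin{equation}\label{Gamma}
\Gamma(x,u)\le\frac74+\frac1{16}-\min\Big(\frac{(x-1)^2}4,M\Big)+Cu^2,\qquad x,u\in\R.
\end{equation}
If $|u|\le v_G^{1/2}$, then (\ref{n}) and (\ref{Lambda}) give $\Gamma\le C-x^2/8+C|x|$. If $|u|>v_G^{1/2}$, then $|x\,n(s)|/s^2\le C|x|v_G^{1/4}\le C$, so $\Gamma\le C+\log(v_G+|u|)$. Hence $\Gamma\le-M$ when $|x|$ is large and $|u|$ is small. By continuity for bounded $x$, there is $\eps>0$ such that (\ref{Gamma}) holds for $|u|\le\eps$ without its last term. For $|u|>\eps$ it follows from $\Gamma\le C+|u|$ by taking the constant large.

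\subsection{Proof of Theorem \ref{T3}}\label{weighted}

Use (\ref{mass}) with $\phi=\phi_{1,A}$. Gronwall's inequality shows that $\|e^{x/2}v(t)\|$ is locally bounded. Monotone convergence as $A\to\infty$ then shows that $\int e^x(v_x^2+v^2|\log|v||)dx$ is locally integrable in time and that $\|e^{x/2}v(t)\|$ is continuous. Hence $e^{x/2}v$ is continuous with values in $L^2$.

Write
\[
v(x+a(t),t)=e^{c(t)}\big(v_G(x)+u(x,t)\big),\qquad z:=e^{x/2}u,
\]
and determine $a,c$ by the conditions
\begin{equation}\label{orth}
\int e^xv_G\,u\,dx=\int e^xv_G'\,u\,dx=0.
\end{equation}
Up to a sign, the Jacobian of these conditions at $u=0$ is the Gram matrix of $v_G,v_G'$ in $L^2(e^xdx)$. The implicit function theorem therefore defines $a,c\in C^1$ as long as $\|z\|$ is small. At $t=0$ we have $|a|+|c|+\|u\|+\|z\|\le C\delta$. We work on the maximal interval where $\|u\|+\|z\|\le\eps_*$, with $\eps_*$ a small absolute constant.

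With $g=f(v_G+u)-f(v_G)$, the equation for $u$ is
\[
u_t+u_{xxx}+g_x=(\dot a-c)(v_G+u)_x-\dot c\,(v_G+u).
\]
By (\ref{mu}), $|g|\le C(1+x^2+|u|)|u|$. Testing the equation against $e^xv_G$ and $e^xv_G'$ gives
\begin{equation}\label{mod}
|\dot a-c|+|\dot c|\le C\|z\|.
\end{equation}

Now apply (\ref{kato}) and (\ref{rel}) to $u$, with $V=v_G$ and $\phi=\phi_{1,A}$, and let $A\to\infty$. Since $\Lambda$ is bounded above on bounded time intervals, the limit is justified by monotone and dominated convergence. We use (\ref{orth}), the relation $v_G'=-\frac x2v_G$, and the identity $\int e^xu_x^2=\|z_x\|^2+\frac14\|z\|^2$. The result is
\[
\frac d{dt}\|z\|^2=-3\|z_x\|^2+\frac14\|z\|^2+\int\Gamma(x,u)z^2-(\dot a-c+2\dot c)\|z\|^2.
\]
The function $e^{x/2}v_G$ is a multiple of $v_G(x-1)$. So (\ref{orth}) says that $z$ is orthogonal to $v_G(\cdot-1)$ and $v_G'(\cdot-1)$, and (\ref{gap}) applies after a unit translation. Combining it with (\ref{Gamma}) and (\ref{mod}), we obtain
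\[
\frac d{dt}\|z\|^2\le-2\|z_x\|^2-\frac38\|z\|^2+C\|u\|^2\|z\|_{L^\infty}^2+C\|z\|^3\le-\frac14\|z\|^2,
\]
provided $\eps_*$ is small enough. Thus $\|z(t)\|\le C\delta e^{-t/8}$, and $|c(t)|\le C\delta$ by (\ref{mod}). Conservation of the $L^2$ norm gives
\[
\|u\|^2=e^{-2c}\|v_0\|^2-\|v_G\|^2-2\int v_Gu\le C\delta.
\]
If $\delta_1$ is small, these bounds improve on $\|u\|+\|z\|\le\eps_*$, so they hold for all $t\ge0$. By (\ref{mod}), there are $a_+,c_+=O(\delta)$ with
\[
|c(t)-c_+|+|a(t)-c_+t-a_+|\le C\delta e^{-t/8}.
\]
Theorem \ref{T3} follows.

The argument also applies to solutions on a finite interval. For $\delta=0$ it gives $v\equiv v_G$. By the symmetries of (\ref{eq}), every Gaussian profile belongs to $\mathcal G$.

\subsection{Orbital stability}

Let $v$ be as in Theorem \ref{T2}. By (\ref{H1}), its $H^1$ norm is bounded by an absolute constant. Write $v(x+a(t),t)=v_G(x)+u(x,t)$ with $u\perp v_G'$. As above, this defines $a\in C^1$ as long as $\|u\|$ is small. Moreover,
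\begin{equation}\label{adot}
\dot a\int(v_G+u)v_G''=\int\big[(v_G+u)v_G''''+f(v_G+u)v_G''\big].
\end{equation}
Since $v_G''+f(v_G)=0$, this gives $|\dot a|\le C\|u\|$.

By interpolation, $\|u\|_{L^\infty}\le C\|u\|^{1/2}$. So for small $\|u\|$,
\[
1+\log(v_G+|u|)\le\frac32+\frac1{16}-\min\Big(\frac{x^2}4,M\Big).
\]
Taylor's formula with integral remainder and the equation for $v_G$ now give
\begin{align*}
2\big(E(v)-E(v_G)\big)&=\int\Big[u_x^2-2u^2\int_0^1(1-\tau)\big(1+\log|v_G+\tau u|\big)d\tau\Big]\\
&\ge\int\Big[u_x^2+\Big(\min\Big(\frac{x^2}4,M\Big)-\frac{25}{16}\Big)u^2\Big].
\end{align*}
The last quadratic form is bounded on $H^1$. By (\ref{gap}), it is coercive on the orthogonal complement of $v_G$ and $v_G'$. Since $v$ is admissible, we deduce that
\[
\|u\|_{H^1}^2\le C\delta^2+C\Big(\int v_Gu\Big)^2.
\]
Conservation of the $L^2$ norm gives $|\int v_Gu|\le C\delta+\frac12\|u\|^2$. Hence $\|u\|_{H^1}^2\le C\delta^2+C\|u\|^4$. As $\|u(t)\|$ is continuous and $\|u(0)\|\le C\delta$, the bound (\ref{orbital}) holds for all $t$. We reduce $\delta_0$ so that $|\dot a|\le\frac12$.

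\subsection{Asymptotic stability}

For a function $\ell(t)$ with $|\dot\ell|\le3$, set
\[
m_\ell(t):=\int\sigma_2\big(x-a(t)-\ell(t)\big)v^2\,dx.
\]
By (\ref{mass}), $\dot m_\ell\le\int\sigma_2'(x-a-\ell)\,(8+\log|v|)\,v^2$. If $\delta_0$ is small, (\ref{orbital}) gives $|v|\le e^{-8}$ outside a fixed neighbourhood of $x=a(t)$. Therefore
\begin{equation}\label{mono}
\dot m_\ell(t)\le Ce^{-2|\ell(t)|}.
\end{equation}
Integrate over $[0,t_0]$ with $\ell(t)=y+t_0-t$, where $y\ge0$. Since $m_\ell(0)\to0$ as $t_0\to\infty$, we get
\begin{equation}\label{tail}
\limsup_{t\to\infty}\int_{x>a(t)+y}v^2\,dx\le Ce^{-2y}.
\end{equation}

We next identify the possible limits. Let $t_n\to\infty$. Along a subsequence, $v(x+a(t_n),t_n+t)$ converges locally uniformly to a weak solution $v_*$ on $\R$, and $a(t_n+t)-a(t_n)\to a_*(t)$. By (\ref{orbital}) and (\ref{tail}), the function $u_*(t):=v_*(\cdot+a_*(t),t)-v_G$ satisfies
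\[
\|u_*(t)\|\le C\delta_0,\qquad\int_{x>y}u_*^2\,dx\le Ce^{-2y}\qquad(t\in\R,\ y\ge0).
\]
Splitting the line at $y=\log(1/\delta_0)$ gives $\|(1+e^{x/2})u_*(t)\|\le C\delta_0^{1/2}$ for all $t$.

For small $\delta_0$ we may thus apply Theorem \ref{T3} to $v_*$, starting at any time $-S$. Admissibility of $v_*$ is not required. We obtain $a_S$ and a small $c_S$ such that $v_*(\cdot+a_S,0)-e^{c_S}v_G$ is small in $L^2$ and is $O(e^{-S/8})$ in $L^2(e^xdx)$. The $a_S$ are bounded because $v_*(0)$ is close to $v_G$. Letting $S\to\infty$, we find that $v_*(0)$ is a translate of $e^cv_G$ for some $c$. The translation is zero because $v_*(0)\perp v_G'$.

Together with (\ref{tail}), this shows that every sequence $t_n\to\infty$ has a subsequence along which
\begin{equation}\label{sub}
v(\cdot+a(t_n),t_n)\to e^cv_G\quad\text{in }L^2(y,\infty)\text{ for every }y\in\R.
\end{equation}
By (\ref{orbital}), $|c|\le C\delta$.

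It remains to show that $c$ does not depend on the sequence. Given (\ref{sub}), integrate (\ref{mono}) over $[t_n,t]$ with $\ell(t)=-y-3(t-t_n)$. As $t\to\infty$, the weight in $m_\ell(t)$ tends to $1$ uniformly on $\{x>-t\}$. Hence
\[
\limsup_{t\to\infty}\int_{x>-t}v^2\,dx\le\int\sigma_2(x+y)\,v(x+a(t_n),t_n)^2\,dx+Ce^{-2y}.
\]
Letting $n\to\infty$ and then $y\to\infty$, we obtain
\begin{equation}\label{upper}
\limsup_{t\to\infty}\int_{x>-t}v^2\,dx\le e^{2c}\|v_G\|^2.
\end{equation}
Since $a(t)+t\to\infty$, any other limit $c'$ in (\ref{sub}) satisfies $c'\le c$. By symmetry, all limits equal one number $c_+$. So $v(\cdot+a(t),t)\rightharpoonup e^{c_+}v_G$ in $L^2$, and (\ref{upper}) upgrades this to the strong convergence in (\ref{asymptotic}). Passing to the limit in (\ref{adot}) gives $\dot a\to c_+$. The proof of Theorem \ref{T2} is complete.

\subsection{Discussion}\label{discussion}

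Two questions on the Cauchy problem remain open. The first is whether $\mathcal G=X$. Our comparison argument needs the bound (\ref{Z}), and we can enforce it only by perturbing the datum. Without it, (\ref{mu}) gives a coefficient of size $|\log|u-v||$, and the resulting differential inequality does not satisfy Osgood's condition.

The second is whether energy is conserved, even for $v_0\in\mathcal G$. Our estimates do not exclude that part of the energy escapes to $x=-\infty$ in finite time. This is why the continuity statements in Theorem \ref{T1} are made in $H^s$ with $s<1$. Theorems \ref{T2} and \ref{T3} hold whatever the answers to these two questions.

\end{document}
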